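\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\lt}{\triangleright}
\newcommand{\rt}{\triangleleft}
\newcommand{\hs}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}

\title[Laplacians, crystals and Weyl laws]{Laplacians, crystals and Weyl laws \\ on quantum Hopf fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

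\begin{abstract}
We classify the invariant Markov semigroups on every $q$-deformed compact simple group and on each of its flag manifolds. On a flag manifold, the differential operators among their generators form a simplicial cone of Laplacians. We determine all eigenvalues of these Laplacians, gauged by any monopole, up to a factor depending only on the group and on $q$: they are read off Kashiwara's crystals. This yields Weyl laws with explicit constants and the sharp order of the heat kernel. On a full flag manifold almost all eigenvalues are asymptotic to Landau levels of Podle\'s spheres.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On the quantum Hopf fibration over the standard Podle\'s sphere, Laplacians can be coupled to monopoles and diagonalised. This was done in \cite{LRZ} with a left covariant calculus and in \cite{LZ} with the bicovariant $4D_+$ calculus. The outcome depends on the calculus and on a Hodge operator. On the sphere, the operators of \cite{LZ} are $2q\alpha L_0+\nu L_0^2$, with $L_0$ a Casimir element and $\alpha,\nu$ real. Two questions arise. Which of the possible operators are Laplacians in an intrinsic sense? And what is their spectrum in higher rank, where they are in general no longer given by central elements? We treat both questions for the fibrations over all quantum flag manifolds, for every $0<q<1$.

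Classically, a Laplacian is recognised by the positivity of its heat semigroup. We prove a quantum version of Hunt's classification \cite{Hu} of such semigroups (Theorems \ref{hunt} and \ref{huntG}). It shows that the only invariant differential operators on a quantum flag manifold with a Markov heat semigroup are those with energy
$$\textstyle\sum_i g_i\|E_i\lt f\|_2^2,\qquad g_i\ge0,$$
where only \emph{simple} roots occur. On a quantum Grassmannian the Laplacian is thus unique up to scale, and in the family of \cite{LZ} one must take $\nu=0$.

The terms $F_iE_i$ of these operators do not commute. Nevertheless, their spectrum is that of commuting operators, up to a uniformly bounded factor. The eigenvalues are labelled by crystal elements $b$, and after adding the vertical term they satisfy (Theorem \ref{crystal})
$$\Lambda_b\asymp\sum\nolimits_i g_i\Big[\frac{\varepsilon_i(b)+\varphi_i(b)+1}2\Big]_{q_i}^2 ,$$
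uniformly in the representation, the monopole charge and the $g_i$. This is false at $q=1$. It follows that the number of eigenvalues below $\Lambda$ is asymptotic to an explicit multiple of $(\log\Lambda)^{\dim}$, with $\dim$ the classical dimension. Counted with quantum dimensions, they grow like $\Lambda^{\mathsf Q/2}$, with $\mathsf Q$ the Hausdorff dimension of the classical Carnot--Carath\'eodory metric (Theorem \ref{weyl}). We do not obtain the eigenvalues in closed form. On full flag manifolds, however, almost all of them are asymptotic to rank one eigenvalues (Theorem \ref{landau}).

The fibrations and the operators are set up in \S\ref{s:pre}. Markov semigroups on the base are classified in \S\ref{s:mar}, and those on the group in the digression \S\ref{s:dig}. The spectral estimate is in \S\ref{s:spec} and its consequences are in \S\ref{s:weyl}. These last two sections are independent of \S\S\ref{s:mar}--\ref{s:dig}. Appendix \ref{app} states the results of representation theory that we quote.

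Hunt's formula was previously known for $\mathrm{SU}_q(2)$ \cite{SS} and for $\mathrm{SU}_q(N)$ and $\mathrm U_q(N)$ \cite{FKLS}. We follow these papers in splitting Sch\"urmann's cocycles \cite{Sc} and approximating them by coboundaries. A general framework for homogeneous spaces is in \cite{DFW}, and Lee \cite{Le} showed that Laplacians of Casimir type on the group are not Markov. Spectra in higher rank have been found, mostly through Casimir elements, for projective spaces \cite{DD}, for a Lagrangian Grassmannian \cite{Ma2} and for functions on quadrics \cite{DG}. A weighted spectral dimension of projective spaces is computed in \cite{Ma1}. Qualitative compactness results for the noncommuting root operators on the full flag manifold of $\mathrm{SU}_q(3)$ are central to \cite{VY}. The Dirac operators of \cite{NT1} are of another kind, being isospectral by construction. Our main estimate exploits the fact that Soibelman's representations are asymptotically given by shifts. This fact was used for other purposes in \cite{Gi,MY}.

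\subsection*{Conventions and notations}
The group $G$ is compact, simple and simply connected. It has maximal torus $T$, Weyl group $W$, weight lattice $P$, simple roots $\alpha_i$, fundamental weights $\varpi_i$ and $N$ positive roots, and $\rho=\sum\varpi_i$. We write $(\alpha_i,\alpha_i)=2d_i$, with $d_i=1$ for short roots, and $\mu=\sum\mu_i\varpi_i$. Further, $q_i=q^{d_i}$ and $[x]_i=(q_i^x-q_i^{-x})/(q_i-q_i^{-1})$. Inner products are antilinear on the left. The symbol $\asymp$ means that the ratio is bounded above and below by positive constants.

\section{Prelude: Hopf fibrations over quantum flag manifolds}\label{s:pre}

\subsection{Groups, flags and line bundles}
Let $\cU$ be the quantum enveloping algebra, with generators $K_i^{\pm1},E_i,F_i$. They obey the Serre relations and
$$K_iE_jK_i^{-1}=q^{(\alpha_i,\alpha_j)/2}E_j,\qquad [E_i,F_j]=\delta_{ij}\frac{K_i^2-K_i^{-2}}{q_i-q_i^{-1}} .$$
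We take $K_i^*=K_i$, $E_i^*=F_i$ and $\Delta X=X\otimes K_i+K_i^{-1}\otimes X$ for $X=E_i,F_i$. Let $V_\lambda$ be the irreducible unitary module with unit highest weight vector $v_\lambda$, and let $V_\lambda[\mu]$ be its weight spaces.

The algebra $\cA=\cA(G_q)$ is spanned by the matrix coefficients $t_{v,v'}(X)=\hs v{Xv'}$. It has counit $\epsilon$, Haar state $h$, norm $\|f\|_2=h(f^*f)^{1/2}$ and $C^*$-norm $\|f\|$. The two actions of $\cU$ are $X\lt t_{v,v'}=t_{v,Xv'}$ and $t_{v,v'}\rt X=t_{X^*v,v'}$. For weight vectors, we call the weight of $v$ the \emph{degree} of $t_{v,v'}$ and the weight of $v'$ its \emph{charge}.

For $v\in V_\lambda$ put $t_v=t_{v,v_\lambda}$, and let $z_\lambda=t_{v_\lambda}$, so that $z_\lambda z_{\lambda'}=z_{\lambda+\lambda'}$. A vector of weight $\lambda-\beta$ has \emph{depth} $\beta$. If $u$ runs through an orthonormal weight basis of $V_\lambda$, and $v$ has depth $\beta$, one has the standard relations
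\begin{equation}\label{rel}
\sum\nolimits_u t_u^*t_u=1=\sum\nolimits_u k_u\,t_ut_u^*,\qquad t_vz_{\lambda'}=q^{(\lambda',\beta)}z_{\lambda'}t_v ,
\end{equation}
with constants $k_u>0$ and $k_{v_\lambda}=1$.

Fix a nonempty set $\Sigma$ of nodes of the Dynkin diagram. Let $P_\Sigma$ be the lattice spanned by the $\varpi_i$ with $i\in\Sigma$, let $P_\Sigma^+$ be its dominant part, and put $\rho_\Sigma=\sum_{i\in\Sigma}\varpi_i$. The Levi subalgebra $\cU_L$ is generated by all $K_i^{\pm1}$ and by the $E_j,F_j$ with $j\notin\Sigma$. For $\mu\in P_\Sigma$ set
$$V_\lambda(\mu)=\{v\in V_\lambda[\mu]:E_jv=0\text{ for }j\notin\Sigma\},\qquad
\cL_\mu=\mathrm{span}\{t_{v,v'}:v'\in V_\lambda(\mu)\}.$$
Then $\cB=\cL_0$ is the quantum flag manifold, the $\cL_\mu$ are its line bundles, and
$$\cB\hookrightarrow\cP=\bigoplus\nolimits_\mu\cL_\mu$$
is the Hopf fibration, whose structure group is a torus of dimension $|\Sigma|$. When $\Sigma$ contains all nodes, $\cP=\cA$ and $\cB$ is the \emph{full} flag manifold. By \eqref{schur}, $\cL_\mu$ is an orthogonal sum of $\dim V_\lambda$ copies of each $V_\lambda(\mu)$.

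\subsection{The operators}
The Casimir element $C_i$ of the $i$-th copy of $\cU_{q_i}(\mathfrak{su}(2))$ acts in spin $j$ by $[j+\frac12]_i^2$. On weight $\mu$ it equals $F_iE_i+[\frac{\mu_i+1}2]_i^2$. Choose constants $g_i>0$ for $i\in\Sigma$. The Laplacian $\Box$ of the total space and the gauged Laplacian $\Box_\mu$ on $\cL_\mu$ are defined by their quadratic forms
\begin{equation}\label{lap}
\hs f{\Box f}=\sum_{i\in\Sigma}g_i\hs f{C_i\lt f},\qquad
\hs f{\Box_\mu f}=\sum_{i\in\Sigma}g_i\|E_i\lt f\|_2^2 .
\end{equation}
They act through positive matrices on the spaces $V_\lambda(\mu)$, and
\begin{equation}\label{vert}
\Box_\mu=\Box-\sum\nolimits_{i\in\Sigma}g_i[\tfrac{\mu_i+1}2]_i^2\qquad\text{on }\cL_\mu .
\end{equation}
So the gauged Laplacian is that of the total space minus a vertical operator. For $\mathrm{SU}_q(2)$, the gauged Laplacian of \cite{LZ} with $\nu=0$ is, on each line bundle, an affine function of $\Box_\mu$.

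\section{Markov semigroups on quantum flag manifolds}\label{s:mar}

Let $\cC$ be $\cB$ or $\cA$, and let $I$ be the kernel of $\epsilon$ on $\cC$. An \emph{invariant Markov semigroup} is a strongly continuous semigroup of unital completely positive maps $\Phi_t$ on the $C^*$-closure of $\cC$, such that $\Delta\Phi_t=(\id\otimes\Phi_t)\Delta$. It preserves the isotypic components of $\cC$, which are finite dimensional. Hence its generator is $(\id\otimes\psi)\Delta$, where the \emph{generating functional} $\psi=\frac{d}{dt}\epsilon\Phi_t|_{t=0}$ is hermitian and satisfies
$$\psi(1)=0,\qquad\psi(a^*a)\ge0\quad\text{for }a\in I.$$

For $\cC=\cB$ there is a further condition. Let $p$ be the orthogonal projection of $V_\lambda$ onto $V_\lambda(0)$. The map $\mathsf E\,t_{v,v'}=t_{pv,v'}$ is the completely positive average over the quantum Levi subgroup. The operator $(\id\otimes\psi)\Delta$ preserves $\cB$ exactly when $\psi\mathsf E=\psi$, that is, when $\psi(f\rt X)=\epsilon(X)\psi(f)$ for all $X\in\cU_L$. Such a functional is called \emph{invariant}. It vanishes in nonzero degrees.

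\subsection{Cocycles}
Completing $I$ for the form $\psi(a^*b)$ gives a Hilbert space $H$, a map $\eta:I\to H$ with dense range, and a $*$-representation $\pi$ of $\cC$. With $\eta(1)=0$ they satisfy
\begin{equation}\label{coc}
\psi(a^*b)=\hs{\eta(a)}{\eta(b)}\quad(a,b\in I),\qquad \eta(ab)=\pi(a)\eta(b)+\eta(a)\epsilon(b).
\end{equation}
The representation is bounded, since $\cC$ is spanned by entries of unitary matrices or of projections. By \ref{a:rep} it splits into parts on spaces $H_w\otimes H'_w$, labelled by Bruhat cells $w$. Accordingly $\eta=\bigoplus_w\eta_w$. A \emph{formal vector} is an element $\xi=(\xi_\beta)$ of $\prod_\beta H_w[\beta]\otimes H'_w$. By \eqref{shift}, $\cC$ acts on formal vectors.

\begin{lemm}\label{formal}
For $w\ne e$ there is a unique formal vector $\xi$ with $\eta_w(a)=\pi(a)\xi$ for all $a\in I$.
\end{lemm}
\begin{proof}
Restrict $\pi$ to the part labelled by $w$ and put $\cJ=I\cap\ker\pi$. Then $\eta_w(\cJ I)=0$. Since $\cC$ is Noetherian, $\cJ/\cJ I$ is finite dimensional. So $\eta_w(\cJ)$ is a finite dimensional invariant subspace. It is zero, because $\pi|_\cB$ is a multiple of an irreducible representation of infinite dimension.

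The element $\zeta=\zeta_w\in I$ of \ref{a:rep} is invertible on formal vectors, so we must take $\xi=\pi(\zeta)^{-1}\eta_w(\zeta)$. If $a\in\cC$ has a definite degree and charge, then $\zeta a-q^ma\zeta\in\cJ$ for some $m$, by \eqref{shift}. Applying $\eta_w$ gives
$$\pi(\zeta)\eta_w(a)+\epsilon(a)\pi(\zeta)\xi=q^m\pi(a)\pi(\zeta)\xi=\pi(\zeta)\pi(a)\xi .$$
Hence $\eta_w(a)=\pi(a-\epsilon(a))\xi$ for every $a\in\cC$.
\end{proof}

\subsection{The base point}
Now let $\cC=\cB$. For $\lambda\in P_\Sigma^+$ and $v\in V_\lambda$ orthogonal to $v_\lambda$, put $x_v=z_\lambda^*t_v\in I$. Put also $\delta_\lambda=1-z_\lambda^*z_\lambda$. The classes of the $x_v$ span a subspace $\mathfrak m$ of $I/I^2$, which is stable under the right action of $\cU_L$.

\begin{lemm}\label{base}
\textup{(i)} Modulo $I^3$, the algebra $\cB$ is spanned by $1$, $x_v$, $x_v^*$ and $x_v^*x_{v'}$. Elements of $I$ of degree zero lie in $I^2$.

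\textup{(ii)} For each $a\in I$ one has $a^*a\le C_a\,\delta_{\rho_\Sigma}$ for some constant $C_a$.

\textup{(iii)} The module $\mathfrak m$ is a sum of at most $|\Sigma|$ simple modules, which are pairwise inequivalent.
\end{lemm}
\begin{proof}
(i) By \ref{a:span}, $\cB$ is spanned by the elements $t_v^*t_{v'}$. For $v,v'\perp v_\lambda$, relations \eqref{rel} give
$$t_v^*t_{v'}=x_v^*x_{v'}+\sum\nolimits_{u\ne v_\lambda}k_u(t_v^*t_u)(t_u^*t_{v'}).$$
So all these elements lie in $I^2$, and then the last sum lies in $I^4$. Finally, $\delta_\lambda=\sum_{u\neq v_\lambda}t_u^*t_u$.

(ii) The ideal $I$ is spanned by the $t_v^*t_{v'}$ with $v'\perp v_\lambda$ and by the $x_v^*$. For the former, $a^*a\le C\,t_{v'}^*t_{v'}\le C'\delta_\lambda$. For the latter, $x_vx_v^*\le Cz_\lambda^*(1-z_\lambda z_\lambda^*)z_\lambda\le C\delta_\lambda$. Moreover $\delta_{\lambda+\lambda'}=\delta_{\lambda'}+z_{\lambda'}^*\delta_\lambda z_{\lambda'}$, and $z_{\lambda'}^*\delta_\lambda z_{\lambda'}\le\delta_\lambda$ by the last relation in \eqref{rel}. Thus $\delta_\lambda\le\delta_{m\rho_\Sigma}\le m\delta_{\rho_\Sigma}$ for large $m$.

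(iii) View $V_{\lambda+\lambda'}$ inside $V_\lambda\otimes V_{\lambda'}$. Let $v\in V_\lambda$ be arbitrary, and let $v'\in V_{\lambda'}$ be orthogonal to $v_{\lambda'}$. Then
\begin{equation}\label{prim}
z_{\lambda+\lambda'}^*t_vt_{v'}=\sum\nolimits_uk_u(z_{\lambda+\lambda'}^*t_vt_u)(t_u^*t_{v'})\equiv\epsilon(t_v)\,x_{v'}\mod I^2 .
\end{equation}
Taking $v=v_\lambda$ shows that the $x_{v'}$ of depth $\alpha_i$ span at most a line in $\mathfrak m$, since the corresponding weight spaces have dimension at most one.

The module $\mathfrak m$ is semisimple. Each simple summand carries a nonzero functional $\vartheta$ which is concentrated in one depth $\beta$ and kills $\mathfrak m\rt E_j$ for $j\notin\Sigma$. Equivalent summands give the same $\beta$. So it is enough to show that $\beta=\alpha_i$ for some $i\in\Sigma$. Suppose that this fails.

Write $\vartheta(x_v)=\hs v{u_\lambda}$ with $u_\lambda\in V_\lambda$ of depth $\beta$. Since $x_v\rt E_j=x_{F_jv}$, we have $E_ju_\lambda=0$ for $j\notin\Sigma$. By \eqref{prim},
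\begin{equation}\label{prim2}
u_{\lambda+\lambda'}\in v_\lambda\otimes u_{\lambda'}+V_\lambda\otimes v_{\lambda'} .
\end{equation}
It therefore suffices to prove $u_\lambda=0$ when $\lambda_i>0$ for all $i\in\Sigma$.

Write $u_{2\lambda}=y(v_\lambda\otimes v_\lambda)$, with $y$ a polynomial in the $F$'s of weight $-\beta$. By \eqref{prim2}, $u_\lambda$ is a nonzero multiple of $yv_\lambda$. Fix $i\in\Sigma$. For a monomial $y=F_{j_1}\cdots F_{j_m}$ let
$$y^\pm=\sum\nolimits_{k:\,j_k=i}q^{\pm(\alpha_i,\alpha_{j_{k+1}}+\dots+\alpha_{j_m})}F_{j_1}\cdots\widehat{F_{j_k}}\cdots F_{j_m},$$
and extend linearly. By the coproduct formula, the components of $u_{2\lambda}$ in $V_\lambda\otimes F_iv_\lambda$ and in $F_iv_\lambda\otimes V_\lambda$ are nonzero multiples of $y^+v_\lambda\otimes F_iv_\lambda$ and of $F_iv_\lambda\otimes y^-v_\lambda$. Both vanish by \eqref{prim2}, since $\beta\ne\alpha_i$. The commutation relations now give
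$$(q_i-q_i^{-1})E_iyv_\lambda=(q_i^{\lambda_i}y^--q_i^{-\lambda_i}y^+)v_\lambda=0 .$$
So $u_\lambda$ is killed by all the $E$'s. As it has positive depth, it is zero.
\end{proof}

\subsection{Hunt's formula}
A \emph{L\'evy measure} is a family $M$ of positive operators $M_{w,\beta}$ on the finite dimensional spaces $H_w[\beta]$, for $w\in W^\Sigma\setminus\{e\}$, subject to two conditions. The first is
$$\sum\nolimits_{w,\beta}\Tr\big(M_{w,\beta}\,\pi_w(\delta_{\rho_\Sigma})\big)<\infty .$$
By Lemma \ref{base}(i),(ii), the series
$$\psi_M(f)=\sum\nolimits_{w,\beta}\Tr\big(M_{w,\beta}\,\pi_w(f-\epsilon(f))\big)$$
then converges absolutely on $\cB$, since only the degree zero part of $f$ contributes. The second condition is that $\psi_M$ be invariant. This is automatic on the full flag manifold.

\begin{theo}\label{hunt}
The generators of invariant Markov semigroups on $\cB$ are exactly the operators
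$$-\Box_0+(\id\otimes\psi_M)\Delta ,$$
where $\Box_0$ is given by \eqref{lap} with coefficients $g_i\ge0$, and $M$ is a L\'evy measure. The $g_i$ and $M$ are uniquely determined.
\end{theo}
\begin{proof}
Put $\psi_i^0(f)=-f(F_iE_i)$ and $\psi_i=\psi_i^0\mathsf E$, so that $-\epsilon\Box_0=\sum g_i\psi_i$. The coproduct gives, for $a,b\in I$,
$$\psi_i^0(a^*b)=\overline{a(E_i)}\,b(E_i)+\overline{a(F_i)}\,b(F_i).$$
Evaluation at $E_i$ or $F_i$ kills $I^2$, and $\mathsf E$ preserves $I^3$. So $\psi_i^0$ and $\psi_i$ vanish on $I^3$. Also, $\mathsf E$ fixes $\delta_{\varpi_k}$, and
\begin{equation}\label{test}
\psi_i(\delta_{\varpi_k})=\psi_i^0(\delta_{\varpi_k})=q_i\ \text{ if }i=k,\qquad \psi_i(\delta_{\varpi_k})=0\ \text{ if }i\ne k .
\end{equation}

\emph{The jump part.} Let $\psi$ be a generating functional. For $w\neq e$ take $\xi$ from Lemma \ref{formal}, and let $M_{w,\beta}$ be the partial trace over $H_w'$ of $|\xi_\beta\rangle\langle\xi_\beta|$. For $a,b\in I$ of equal degree,
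$$\hs{\eta_w(a)}{\eta_w(b)}=\sum\nolimits_\beta\Tr\big(M_{w,\beta}\,\pi_w(a^*b)\big).$$
The summability condition follows, because $\delta_{\rho_\Sigma}\in I^2$. The functional $\psi_e=\psi-\psi_M$ vanishes in nonzero degrees, and $\psi_e(a^*b)=\hs{\eta_e(a)}{\eta_e(b)}$ for $a,b$ as above. Since $\pi_e=\epsilon$, the map $\eta_e$ is $\eta$ followed by the projection onto $\eta(I^2)^\perp$. In particular $\psi_e(I^3)=0$.

\emph{The diffusion part.} Invariance of $\psi$ gives, for $X\in\cU_L$,
$$\psi(a^*(b\rt X))=\psi((a\rt S^2(X)^*)^*b).$$
So $\cU_L$ acts on $\eta(I)$, and the adjoint of $E_j$ is a positive multiple of $F_j$. The isotypic components are orthogonal, and the action on each is bounded. As $\eta(I^2)$ is a submodule, the form $\hs{\eta_e(a)}{\eta_e(b)}$ is invariant too. In particular it equals $\psi_e(a^*b)$ for all $a,b\in I$, and it descends to $\mathfrak m$.

By Lemma \ref{base}(iii), the invariant hermitian forms on $\mathfrak m$ form a real vector space of dimension at most $|\Sigma|$. The forms $\psi_i(a^*b)$, $i\in\Sigma$, belong to it. They are independent by \eqref{test}, because $\delta_{\varpi_k}\equiv\sum_ux_u^*x_u$ modulo $I^3$. So they form a basis, and Lemma \ref{base}(i) gives $\psi_e=\sum g_i\psi_i$. Evaluation at $\delta_{\varpi_i}$ shows that $g_i\ge0$. The difference $\psi_M=\psi-\psi_e$ is invariant.

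\emph{Uniqueness.} In any such decomposition, the $w$-th summand of $\psi(a^*b)$ is the form of a cocycle in a multiple of $\pi_w$. The $\pi_w$ are inequivalent, so this summand is $\hs{\eta_w(a)}{\eta_w(b)}$. Taking $a=\zeta_w$ and $b=f\zeta_w$, with $f\in\cB$ arbitrary, determines the $M_{w,\beta}$, since $\pi_w$ is irreducible. Then \eqref{test} determines the $g_i$.

\emph{Existence.} If $\omega$ is a positive functional, then $(\id\otimes\omega\mathsf E)\Delta-\omega(1)$ generates a Markov semigroup. Pointwise limits of generating functionals are generating, because the isotypic components are finite dimensional. So it suffices to show that $\psi_M$ and $\psi_i^0$ are limits of functionals $\omega-\omega(1)\epsilon$. For $\psi_M$, truncate the series.

For $\psi_i^0$, restrict to the $i$-th Podle\'s sphere and use the representation $\pi_i$ of \ref{a:rep}. The elements of degree zero on this sphere are the polynomials in $\delta_{\varpi_i}$, and $\pi_i(\delta_{\varpi_i})e_m=q_i^{2m+2}e_m$. Since $\psi_i^0$ kills $\delta_{\varpi_i}^k$ for $k\ge2$, it is a positive multiple of $\lim_mq_i^{-2m}(\hs{e_m}{\pi_i(\cdot)e_m}-\epsilon)$.
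\end{proof}

Call an invariant operator $(\id\otimes\psi)\Delta$ \emph{differential} if $\psi$ is the restriction of an element of $\cU$.

\begin{coro}\label{diff}
An invariant differential operator on $\cB$ generates a Markov semigroup if and only if it equals $-\Box_0$, with coefficients $g_i\ge0$.
\end{coro}
\begin{proof}
If $\psi\in\cU$, the form $\psi(a^*b)$ has finite rank. So $H$ is finite dimensional, and $M=0$. Conversely, $I^3$ has finite codimension, and on $\cB/I^3$ the map $\mathsf E$ is the action of an element of $\cU_L$. So each $\psi_i$ is differential.
\end{proof}

In particular, $-(2q\alpha L_0+\nu L_0^2)$ generates a Markov semigroup on the Podle\'s sphere precisely when $\nu=0$ and $\alpha\ge0$.

\section{A digression: Markov semigroups on the quantum group}\label{s:dig}

Here $\cC=\cA$ and $\Sigma$ contains all nodes. Fix a $*$-preserving linear projection $\wp$ of $\cA$ onto $I^2$ with $\wp(1)=0$. For $w\ne e$, consider a representation $\pi=\pi_w\otimes\sigma_w$ as in \ref{a:rep}. Call a formal vector $\xi$ \emph{admissible} if $\pi(a)\xi$ is square summable for every $a\in I$. Let $\chi_R$ act on $H_w[\beta]$ by $\max(0,1-\mathrm{ht}(\beta)/R)$, where $\mathrm{ht}$ is the height, and put
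$$\psi_\xi(f)=\lim_{R\to\infty}\hs{\chi_R\xi}{\pi(\wp f)\chi_R\xi}.$$

\begin{theo}\label{huntG}
This limit exists for every admissible $\xi$. The generating functionals on $\cA$ are exactly
$$\psi(f)=\psi_T(f|_T)+\sum\nolimits_{w\ne e}\psi_{\xi_w}(f),$$
where the $\xi_w$ are admissible and $\psi_T$ generates a convolution semigroup of probability measures on $T$.
\end{theo}
\begin{proof}
Let $\xi$ be admissible, and let $s_m$ be the norm of its part of height $m$. By \eqref{shift}, the contraction $\pi(z_\rho)$ raises the height by a fixed positive integer. Hence $s_m$ is at most the sum of the norms of the parts of $\pi(z_\rho-1)\xi$ of height $\le m$. These norms are square summable, so $s_m=o(\sqrt m)$. Each $a\in\cA$ changes heights by a bounded amount, and therefore
$$\|[\pi(a),\chi_R]\xi\|^2\le C_aR^{-2}\sum\nolimits_{m\le R+C_a}s_m^2\longrightarrow0 .$$
Thus $\pi(a)\chi_R\xi\to\pi(a)\xi$ for $a\in I$. So $\psi_\xi$ exists, and $\psi_\xi(a^*b)=\hs{\pi(a)\xi}{\pi(b)\xi}$ on $I$. The stated functionals are then hermitian and conditionally positive. By the Schoenberg correspondence \cite{Sc} they are generating.

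Conversely, given $\psi$, take the $\xi_w$ from Lemma \ref{formal} and put $\psi_e=\psi-\sum\psi_{\xi_w}$. Then $\psi_e(a^*b)=\hs{\eta_e(a)}{\eta_e(b)}$ on $I$. We must show that $\psi_e$ kills the ideal $\cJ$ of functions vanishing on $T$. By \ref{a:span} and \eqref{rel}, $\cJ$ is generated by the $t_v$ and $t_v^*$ with $v$ of positive depth.

Let $\tau\in T$, and let $\vartheta$ be a functional on $\cJ$ with $\vartheta(afb)=a(\tau)\vartheta(f)\epsilon(b)$ for $a,b\in\cA$. By \eqref{rel}, $\vartheta(t_v)=q^{(\rho,\beta)}z_\rho(\tau)\vartheta(t_v)$. Since $|z_\rho(\tau)|=1$, we get $\vartheta(t_v)=0$. The same holds for $t_v^*$, so $\vartheta=0$.

As in Lemma \ref{formal}, $\eta_e(\cJ)$ is a finite dimensional invariant subspace, on which $\cA$ acts through $T$. The inner product of $\eta_e$ with a joint eigenvector in this subspace would be a nonzero functional $\vartheta$ of the above kind. So $\eta_e(\cJ)=0$. But then $\psi_e|_\cJ$ is itself of this kind, with $\tau=1$, and it vanishes. Hence $\psi_e$ comes from a conditionally positive functional on $T$.
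\end{proof}

\begin{coro}
If an invariant differential operator on $\cA$ generates a Markov semigroup, then it is vertical: it acts by a scalar on each $\cL_\mu$. The heat semigroup of $\Box_0$ on the full flag manifold is not the restriction of any invariant Markov semigroup on $\cA$.
\end{coro}
\begin{proof}
In the first case $H$ is finite dimensional, so all $\xi_w$ vanish. For the second statement, note that $I\cap\cB\subset\cJ$. So for any generating functional on $\cA$, the space $\eta(I\cap\cB)$ lies in a sum of multiples of the $\pi_w$ with $w\neq e$. It cannot be both nonzero and finite dimensional, as it is for $\Box_0$.
\end{proof}

\section{Spectra of gauged Laplacians}\label{s:spec}

For $\mu\in P$ and a dominant weight $\nu$, put
$$V_\lambda(\mu,\nu)=\{v\in V_\lambda[\mu]:E_i^{\nu_i+1}v=0\text{ for all }i\}.$$
The $i$-th condition says that only $i$-spins at most $\nu_i+\mu_i/2$ occur in $v$. Let $Q_i$ be the orthogonal projection of $V_\lambda[\mu]$ onto the sum of the remaining $i$-spins. We shall show that a vector which nearly satisfies each condition cannot be orthogonal to a slightly larger space of the same type.

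\subsection{Translations in the big cell}
Let $\pi$ be the representation of \ref{a:rep} attached to a reduced word $(i_1,\dots,i_N)$ of the longest element of $W$. For a dominant weight $\gamma$, let $e(\gamma)=e_{\gamma_{i_1}}\otimes\dots\otimes e_{\gamma_{i_N}}$. Let $U$ be the unitary operator on $V_\lambda\otimes\ell^2(\mathbb N)^{\otimes N}$ whose matrix entries are the $\pi(t_{v,v'})$.

\begin{lemm}\label{trans}
Let $\nu$ and $\kappa=\nu+\mu$ be dominant, $m\in\mathbb N$, and $v\in V_\lambda[\mu]$ a unit vector. Then
$$\|U(v\otimes e(\nu+m\rho))-v\otimes e(\kappa+m\rho)\|\le\frac{4Nq^m}{1-q}+2N\max_i\|Q_iv\| .$$
\end{lemm}
\begin{proof}
Start with $\mathrm{SU}_q(2)$, where weights are integers. Let $u$ be the unitary \eqref{fund}, and define $s(f_\pm\otimes e_k)=f_\pm\otimes e_{k\pm1}$, with $e_{-1}=0$. On the span of the vectors $f_\pm\otimes e_k$ with $k\ge k_0$, the operator $u-s$ has norm at most $2q^{k_0}$.

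A vector $v$ of spin $j$ and weight $\mu$, realised in $(\mathbb C^2)^{\otimes2j}$, is a combination of words in $f_+,f_-$ containing exactly $r=j-\mu/2$ letters $f_-$. In this realisation $U=u_1\cdots u_{2j}$. For $k\ge r$ one has $s_1\cdots s_{2j}(v\otimes e_k)=v\otimes e_{k+\mu}$. After the last $l$ of the factors $s$ have acted, only vectors $e_{k'}$ with
$$k'\ge k+l-2\min(l,r)=k-r+|l-r|$$
occur. Use the identity
$$u_1\cdots u_{2j}-s_1\cdots s_{2j}=\sum\nolimits_pu_1\cdots u_{p-1}(u_p-s_p)s_{p+1}\cdots s_{2j}$$
and the unitarity of the $u_p$. This gives
\begin{equation}\label{rk1}
\|U(v\otimes e_k)-v\otimes e_{k+\mu}\|\le\sum\nolimits_{l\ge0}2q^{k-r+|l-r|}\|v\|\le\frac{4q^{k-r}}{1-q}\|v\| .
\end{equation}

In general $U=U^{(1)}\cdots U^{(N)}$, where $U^{(p)}$ is the rank one operator of the node $i=i_p$, acting on $V_\lambda$ and on the $p$-th factor $\ell^2(\mathbb N)$. Apply \eqref{rk1}, with $q_i\le q$, to the $i$-spin components of $(1-Q_i)v$. These have $r\le\nu_i$, and their error terms are mutually orthogonal. Hence
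$$\|U^{(p)}(v\otimes e_{\nu_i+m})-v\otimes e_{\kappa_i+m}\|\le\frac{4q^m}{1-q}+2\|Q_iv\| .$$
The $U^{(p)}$ are unitary, so the $N$ errors add up to the stated bound.
\end{proof}

\begin{prop}\label{key}
There is an integer $k$, depending only on $G$ and $q$, with the following property. Let $\nu$ and $\kappa=\nu+\mu$ lie in $P_\Sigma^+$. If $v\in V_\lambda(\mu)$ is orthogonal to $V_\lambda(\mu,\nu+k\rho_\Sigma)$, then
$$\|v\|\le4N\max_{i\in\Sigma}\|Q_iv\| .$$
\end{prop}
\begin{proof}
Choose $m$ with $4Nq^m/(1-q)\le\frac18$, and let $\omega(f)=\hs{e(m\rho)}{\pi(f)e(m\rho)}$. By \ref{a:haar}, $\omega\le Ch$ on $\cB$. So $\omega$ is continuous for $\|\cdot\|_2$, and there is $y\in\cB$ with
\begin{equation}\label{dens}
|\omega(f)-h(y^*f)|\le\tfrac18\|f\|\qquad(f\in\cB).
\end{equation}
Choose $k$ with $E_i^{k+1}\lt y=0$ for all $i$. There are finitely many $\Sigma$, so one $k$ serves for all. Neither $y$ nor $k$ depends on $\lambda,\mu,\nu$.

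Let $\|v\|=1$ and $f=t_{v,v}$. The element $z_\kappa^*fz_\nu$ lies in $\cB$ and has norm at most one. We estimate its value under $\omega$ in two ways.

First, $y'=z_\kappa yz_\nu^*$ has charge $\mu$. We have $E_i\lt z_\kappa=0$ and $E_i^{\nu_i+1}\lt z_\nu^*=0$. By the Leibniz rule, $y'$ is killed by $E_i^{\nu_i+k+1}$ for $i\in\Sigma$ and by $E_j$ for $j\notin\Sigma$. So $h(y'^*f)=0$, by \eqref{schur} and the hypothesis on $v$. By \eqref{kms}, $h(y^*z_\kappa^*fz_\nu)$ is a multiple of $h(y'^*f)$. Hence \eqref{dens} gives
$$|\omega(z_\kappa^*fz_\nu)|\le\tfrac18 .$$

Second, apply Lemma \ref{trans} to a highest weight vector $v_\gamma$, with $(\nu,\kappa)$ replaced by $(0,\gamma)$. It gives $\|\pi(z_\gamma)e(m\rho)-e(\gamma+m\rho)\|\le\frac18$ for every dominant $\gamma$. Therefore $\omega(z_\kappa^*fz_\nu)$ is within $\frac28$ of
$$\hs{e(\kappa+m\rho)}{\pi(f)e(\nu+m\rho)}=\hs{v\otimes e(\kappa+m\rho)}{U(v\otimes e(\nu+m\rho))}.$$
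By the same lemma, this number is within $\frac18+2N\max_i\|Q_iv\|$ of $1$. Here $Q_jv=0$ for $j\notin\Sigma$. Altogether $1\le\frac12+2N\max_{i\in\Sigma}\|Q_iv\|$.
\end{proof}

\subsection{Eigenvalues and crystals}
Let $B_\lambda(\mu)$ be the set of elements $b$ of weight $\mu$ in the crystal of $V_\lambda$ with $\varepsilon_j(b)=0$ for $j\notin\Sigma$. By \ref{a:prv} it has $\dim V_\lambda(\mu)$ elements. Put $j_i(b)=\frac12(\varepsilon_i(b)+\varphi_i(b))=\varepsilon_i(b)+\frac12\mu_i$.

\begin{theo}\label{crystal}
There is a constant $C$, depending only on $G$ and $q$, such that the following holds for all $\Sigma$, all $g_i>0$, all dominant $\lambda$ and all $\mu\in P_\Sigma$. The eigenvalues of $\Box$ on $V_\lambda(\mu)$, with multiplicity, can be labelled $\Lambda_b$, $b\in B_\lambda(\mu)$, so that
$$C^{-1}\max_{i\in\Sigma}g_i[j_i(b)+\tfrac12]_i^2\ \le\ \Lambda_b\ \le\ |\Sigma|\max_{i\in\Sigma}g_i[j_i(b)+\tfrac12]_i^2 .$$
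\end{theo}
\begin{proof}
Let $\mathsf n(\Lambda)$ count the eigenvalues $\le\Lambda$, and let $\mathsf m(\Lambda)$ count the $b$ for which the maximum is $\le\Lambda$. Listing both families in increasing order, it suffices to prove
\begin{equation}\label{count}
\mathsf m(\Lambda/|\Sigma|)\le\mathsf n(\Lambda)\le\mathsf m(C\Lambda).
\end{equation}
Define $\nu(\Lambda)\in P_\Sigma^+$ by taking for $\nu_i$, $i\in\Sigma$, the largest integer $\ge\max(0,-\mu_i)$ with $g_i[\nu_i+\frac{\mu_i+1}2]_i^2\le\Lambda$. If there is no such integer for some $i$, then $\mathsf m(\Lambda)=\mathsf n(\Lambda)=0$. Otherwise $\mathsf m(\Lambda)=\dim V_\lambda(\mu,\nu(\Lambda))$, by \ref{a:prv}. On this space the form of $\Box$ is at most $|\Sigma|\Lambda$. The min-max principle gives the first inequality.

For the second, assume $\mathsf n(\Lambda)>0$ and put $\nu=\nu(25N^2\Lambda)$. Then $Q_i$ is the spectral projection of $g_iC_i$ above $25N^2\Lambda$. A unit vector $v$ in the spectral subspace $\Box\le\Lambda$ has $\hs v{g_iC_iv}\le\Lambda$, so $\|Q_iv\|\le1/(5N)$. By Proposition \ref{key}, no such vector is orthogonal to $V_\lambda(\mu,\nu+k\rho_\Sigma)$. Hence $\mathsf n(\Lambda)\le\dim V_\lambda(\mu,\nu+k\rho_\Sigma)$. Since $[x+k]_i/[x]_i$ is bounded for $x\ge\frac12$, this dimension is at most $\mathsf m(C\Lambda)$.
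\end{proof}

\begin{rema}
The theorem has no classical counterpart. Take $\mathrm{SU}(3)$, $\lambda=m\rho$, $\mu=0$ and $q=1$. Then $F_1E_1+F_2E_2$ is the difference of the Casimir, equal to $m(m+2)$, and the Casimir of the highest root, whose top eigenvalue is $m(m+1)$. So its lowest eigenvalue is $m$. On the other hand $j_1(b)+j_2(b)=m$ on the crystal, which would give the order $m^2$.
\end{rema}

\section{Weyl laws, heat kernels and Landau levels}\label{s:weyl}

\subsection{Counting eigenvalues}
For a positive root $\alpha$, let $|\alpha|$ be the sum of its coefficients on the $\alpha_i$ with $i\in\Sigma$. Let $\Phi_\Sigma$ be the set of positive roots with $|\alpha|>0$. Its cardinality $n$ is the complex dimension of the flag manifold. Put $s=|\Sigma|$ and
$$\varkappa=\sum_{i\in\Sigma}\frac{\varpi_i}{d_i},\qquad D(x)=\prod_{\alpha\in\Phi_\Sigma}\frac{(x,\alpha)}{(\rho,\alpha)},\qquad \mathsf Q=2\sum_{\alpha\in\Phi_\Sigma}|\alpha|,\qquad \ell=\frac{\log\Lambda}{2\log q^{-1}} .$$
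Note that $(\varkappa,\alpha)=|\alpha|$. Let $\mathsf N_\mu(\Lambda)$ and $\mathsf N(\Lambda)$ count the eigenvalues $\le\Lambda$ of $\Box_\mu$ on $\cL_\mu$ and of $\Box$ on $\cP$. Let $\mathsf N^q_\mu(\Lambda)$ be the first count with each multiplicity $\dim V_\lambda$ replaced by the quantum dimension $\dim_qV_\lambda$.

\begin{theo}\label{weyl}
For fixed $g_i>0$ and $\mu\in P_\Sigma$, as $\Lambda\to\infty$,
\begin{align*}
\mathsf N_\mu(\Lambda)&=\Big(\prod\nolimits_{\alpha\in\Phi_\Sigma}\frac{|\alpha|}{(\rho,\alpha)}\Big)^2\,\ell^{2n}+O(\ell^{2n-1}),\\
\mathsf N(\Lambda)&=2^s(2\ell)^{2n+s}\int D(x)D(\varkappa-x)\,dx+O(\ell^{2n+s-1}),\\
\mathsf N^q_\mu(\Lambda)&\asymp\Lambda^{\mathsf Q/2}.
\end{align*}
The integral is over $x=\sum_{i\in\Sigma}x_i\varpi_i$ with $0\le x_i\le1/d_i$, and $dx=\prod dx_i$.
\end{theo}
\begin{proof}
By \ref{a:prv}, for $\nu$ and $\nu+\mu$ dominant,
\begin{equation}\label{sum}
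\sum\nolimits_\lambda\dim V_\lambda\cdot\dim V_\lambda(\mu,\nu)=\dim V_{\nu+\mu}\,\dim V_\nu .
\end{equation}
The same holds with $\dim_q$ in place of $\dim$ for the three irreducible modules. Sum \eqref{count} over $\lambda$ and use \eqref{vert}. It follows that $\mathsf N_\mu(\Lambda)$ lies between two values of the right side of \eqref{sum}, both taken at points $\nu=\ell\varkappa+O(1)$ of $P_\Sigma^+$. The same is true for $\mathsf N_\mu^q(\Lambda)$. Weyl's dimension formula gives $\dim V_\nu=D(\varkappa)\ell^n+O(\ell^{n-1})$ and $\dim_qV_\nu\asymp q^{-2(\nu,\rho)}\asymp\Lambda^{\mathsf Q/4}$. This proves the first and third statements.

The constant in \eqref{count} does not depend on $\mu$, so we may also sum over $\mu$. Let $\sigma_i=2\ell/d_i+O(1)$ be the largest integer with $g_i[\frac{\sigma_i+1}2]_i^2\le\Lambda$. As $\mu$ varies, $(\kappa,\nu)=(\nu(\Lambda)+\mu,\nu(\Lambda))$ runs once through the pairs in $P_\Sigma^+$ with $\kappa_i+\nu_i\in\{\sigma_i-1,\sigma_i\}$ for all $i\in\Sigma$. The sum of $\dim V_\kappa\dim V_\nu$ over these pairs consists of $2^s$ Riemann sums for the stated integral. Multiplying $\Lambda$ by a constant changes $\ell$ by $O(1)$, which affects only the error term.
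\end{proof}

The first law holds for arbitrary connections as well. Indeed, adding bounded operators to the $E_i$ in \eqref{lap} replaces $1+\Box_\mu$ by an equivalent form, and the min-max principle applies.

By Mitchell's formula \cite{Mi}, $\mathsf Q$ is the Hausdorff dimension of the classical flag manifold for the distribution spanned by the roots with $|\alpha|=1$. It equals $2n$ exactly for the irreducible flag manifolds. It also governs the heat kernel.

\begin{coro}
For $0<t\le1$, the norm of $e^{-t\Box_0}$ from $(\cB,\|\cdot\|_2)$ to $(\cB,\|\cdot\|)$ is $\asymp t^{-\mathsf Q/4}$. The Sobolev inequality $\|f\|\le C\|(1+\Box_0)^{r/2}f\|_2$ holds on $\cB$ if and only if $r>\mathsf Q/2$.
\end{coro}
\begin{proof}
Let $Rt_{v,v'}=t_{v,R_\lambda v'}$, where the $R_\lambda$ are operators on $V_\lambda(0)$, almost all zero. By \eqref{schur}, $\epsilon R=h(y^*\,\cdot)$ for an element $y\in\cB$ with
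$$\|y\|_2^2=\sum\nolimits_\lambda\dim_qV_\lambda\,\Tr(R_\lambda^*R_\lambda).$$
We have $Rf=(\id\otimes h)((1\otimes y^*)\Delta f)$. The Cauchy--Schwarz inequality for $\id\otimes h$ gives $\|Rf\|\le\|y\|_2\|f\|_2$. Since $\|Ry\|\ge|\epsilon(Ry)|=\|y\|_2^2$, the norm of $R$ is exactly $\|y\|_2$.

By truncation, a function $\phi(\Box_0)$ has squared norm $\int|\phi|^2\,d\mathsf N_0^q$, finite or not. Both claims now follow from $\mathsf N^q_0(\Lambda)\asymp\Lambda^{\mathsf Q/2}$ by integration by parts.
\end{proof}

\subsection{Landau levels}
Let $\Sigma$ contain all nodes, so that $\Box_\mu=\sum g_iF_iE_i$. The eigenvalues of the single terms are
$$g_i[m]_i[m+\mu_i+1]_i,\qquad m\ge\max(0,-\mu_i).$$
These are the Landau levels of monopoles on Podle\'s spheres, and we call them \emph{levels}. On a logarithmic scale they are asymptotic to finitely many arithmetic progressions.

\begin{theo}\label{landau}
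Fix $\mu$, the $g_i>0$ and $0<\theta<\frac12$. Among the eigenvalues $\le\Lambda$ of $\Box_\mu$ on the full flag manifold, the proportion of those not within a factor $1\pm\theta$ of a level tends to zero as $\Lambda\to\infty$.
\end{theo}
\begin{proof}
Let $\cF(\nu)\subset\cL_\mu$ be the joint kernel of the $E_i^{\nu_i+1}$. By \eqref{sum}, its dimension is a polynomial $\mathsf d(\nu)$ of degree $2N$. For $x$ in a bounded set,
$$\mathsf d(\ell\varkappa+x)=\mathsf d(\ell\varkappa)+\ell^{2N-1}\sum\nolimits_ia_id_ix_i+O(\ell^{2N-2}),$$
with constants $a_i>0$. Put $A_i=g_iF_iE_i/\Lambda$ and $A=\sum A_i$.

We fix a large integer $L$, then a large integer $L'$, and then let $\Lambda\to\infty$. Constants $C$ depend on neither $L$ nor $L'$. Call an operator \emph{negligible} if its squared Hilbert--Schmidt norm is, for large $\Lambda$, at most $\ell^{2N-1}$ times a quantity tending to zero as $L'\to\infty$. We write $\approx$ for equality up to negligible operators. By \eqref{count},
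\begin{equation}\label{window}
\#\{\text{eigenvalues of }A\text{ in }[\tfrac14q^{2L},2]\}\le\big(L\textstyle\sum a_i+C\big)\ell^{2N-1}.
\end{equation}
We show that all but $C\ell^{2N-1}$ of these eigenvalues are close to levels divided by $\Lambda$.

\emph{An almost invariant subspace.} Let $\nu$ be the largest weight such that $A_i\le1$ on $\ker E_i^{\nu_i+1}$ for all $i$. Fix $i$, and let $\Pi_t$ be the projection onto $\cF(\nu-t(\rho-\varpi_i))$. For $t\ge L'$ and $k\ne i$ we have $\|A_k\Pi_t\|\le Cq^{2L'}$.

Filter the range of $\Pi_{L'}$ by lowering the $i$-th coordinate of the weight one step at a time. The $p$-th orthogonal layer has dimension at most $C\ell^{2N-1}$, and $A_i$ has norm at most $Cq^{2p}$ on it. So $\|A_i\Pi_{L'}\|_{HS}^2\le C\ell^{2N-1}$.

By the Serre relations, $E_k^mE_i\in\cU E_k^{m-3}$ for $k\ne i$ and $m\ge3$. Hence $A_i$ maps the range of $\Pi_t$ into that of $\Pi_{t-3}$. So $R_t=(1-\Pi_t)A_i\Pi_t$ equals $(\Pi_{t-3}-\Pi_t)A_i\Pi_t$, and
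$$\sum\nolimits_{t=L'}^{2L'}\|R_t\|_{HS}^2\le3\|A_i\Pi_{L'}\|^2_{HS}.$$
We can therefore choose $t\in[L',2L']$ with $R_t$ negligible.

\emph{Approximate eigenvectors.} Let $Z_i=\Pi_tA_i\Pi_t$, and let $Y_i$ be its spectral projection for $(q^{2L},1]$. On the range of $\Pi_t-Y_i$ the form of $A_i$ is at most $q^{2L}$. As in the proof of Theorem \ref{crystal}, Proposition \ref{key} bounds the dimension of this range by $\mathsf d(\nu-t(\rho-\varpi_i)-L\varpi_i/d_i+C\rho)$. Hence
\begin{equation}\label{rank}
\rk Y_i\ge(a_iL-C)\ell^{2N-1}.
\end{equation}
The bound on $\|A_i\Pi_{L'}\|_{HS}$ also gives $\rk Y_i\le Cq^{-4L}\ell^{2N-1}$. So $A_kY_i\approx0$ for $k\ne i$, and
$$AY_i\approx A_iY_i\approx Y_iZ_i .$$
It follows that $Y_kY_iZ_i\approx Y_kA_iY_i\approx0$ for $k\neq i$. Thus $Y_kY_i\approx0$.

For self-adjoint $X,Z$ and a Lipschitz function $\phi$, computing in eigenbases gives
$$\|\phi(X)Y-Y\phi(Z)\|_{HS}\le\mathrm{Lip}(\phi)\|XY-YZ\|_{HS}.$$
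First take $\phi_0$ equal to $0$ below $\frac12q^{2L}$ and to $1$ above $q^{2L}$. This gives $\phi_0(A_i)Y_i\approx Y_i$. Next take $0\le\phi\le1$ equal to $1$ at the normalised levels in $[\frac12q^{2L},1]$, and supported within a factor $1\pm\theta$ of them. Its Lipschitz constant can be chosen to depend only on $L$ and $\theta$. Since $(1-\phi(A_i))\phi_0(A_i)Y_i=0$, we obtain
$$\phi(A)Y_i\approx Y_i\phi(Z_i)\approx\phi(A_i)Y_i\approx Y_i .$$

\emph{Counting.} Let $\Pi$ be the projection onto the range of $\phi(A)$, and let $Y=\sum Y_i$. We have shown that $(1-\Pi)Y_i\approx0$ and $Y_kY_i\approx0$. So for $L'$ large, both $\Tr\Pi Y$ and $\Tr Y^2$ are within $\ell^{2N-1}$ of $\Tr Y$. From $\Tr(\Pi-Y)^2\ge0$ we get $\rk\Pi\ge\Tr Y-3\ell^{2N-1}$.

Compare this with \eqref{window} and \eqref{rank}. For large $\Lambda$, at most $C\ell^{2N-1}$ eigenvalues of $\Box_\mu$ in $[q^{2L}\Lambda,\Lambda]$ are exceptional. About $\ell/L$ such windows cover $[1,\Lambda]$. By Theorem \ref{weyl}, the upper limit of the exceptional proportion is at most $C/L$, and $L$ was arbitrary.
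\end{proof}

\appendix
\section{Facts from representation theory}\label{app}

\subsection{Generators}\label{a:span}
The algebra $\cA$ is Noetherian, and it is spanned by the products $t_v^*t_{v'}$ with $v\in V_\lambda$ and $v'\in V_{\lambda'}$ \cite[Ch.~9]{Jo}. The algebra $\cB$ is spanned by those with $\lambda=\lambda'\in P_\Sigma^+$ \cite{St}. It is Noetherian too, being a direct summand of $\cA$ as a $\cB$-bimodule.

\subsection{Soibelman's representations}\label{a:rep}
See \cite{KS,St,NT2}. The algebra of $\mathrm{SU}_q(2)$ acts on $\ell^2(\mathbb N)$. Its fundamental matrix then becomes the following unitary on $\mathbb C^2\otimes\ell^2(\mathbb N)$, where $f_\pm$ are the weight vectors:
\begin{equation}\label{fund}
\begin{aligned}
u(f_+\otimes e_k)&=\sqrt{1-q^{2k+2}}\,f_+\otimes e_{k+1}-q^{k+1}f_-\otimes e_k,\\
u(f_-\otimes e_k)&=\sqrt{1-q^{2k}}\,f_-\otimes e_{k-1}+q^kf_+\otimes e_k .
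\end{aligned}
\end{equation}
Restriction to the $i$-th subgroup $\mathrm{SU}_{q_i}(2)$ gives a representation $\pi_i$ of $\cA$. For a reduced word $w=s_{i_1}\cdots s_{i_l}$, put $\pi_w=\pi_{i_1}\otimes\dots\otimes\pi_{i_l}$, acting on $H_w=\ell^2(\mathbb N)^{\otimes l}$. In particular $\pi_e=\epsilon$.

Let $W^\Sigma$ be the set of shortest representatives of $W$ modulo the stabiliser of $\rho_\Sigma$. The $\pi_w$ with $w\in W^\Sigma$ restrict to the irreducible $*$-representations of $\cB$, without repetition. Every bounded $*$-representation of $\cB$ is a sum of multiples of these. Every bounded $*$-representation of $\cA$ is a sum, over $w\in W$, of representations $\pi_w\otimes\sigma_w$ with $\sigma_w$ factoring through $T$.

Give $e_{k_1}\otimes\dots\otimes e_{k_l}$ the weight $\sum_pk_p\,s_{i_1}\cdots s_{i_{p-1}}\alpha_{i_p}$. The weight spaces $H_w[\beta]$ are finite dimensional. For $w\in W^\Sigma$, let $\zeta_w=t_v^*t_v\in\cB$, where $v\in V_{\rho_\Sigma}$ is a unit vector of weight $w\rho_\Sigma$. If $f$ has degree $\gamma$ and charge $\gamma'$, then
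\begin{equation}\label{shift}
\pi_w(f)H_w[\beta]\subset H_w[\beta+\gamma-w\gamma'],\qquad \pi_w(\zeta_w)|_{H_w[\beta]}=c_w\,q^{-2(w\rho_\Sigma,\beta)},
\end{equation}
with a constant $c_w>0$.

\subsection{The Haar state}\label{a:haar}
Coefficients of inequivalent modules are orthogonal. Within $V_\lambda$, for $v$ of weight $\gamma$,
\begin{equation}\label{schur}
h(t_{v,u}^*t_{v',u'})=\frac{q^{-2(\rho,\gamma)}}{\dim_qV_\lambda}\hs{v'}v\hs u{u'} .
\end{equation}
The modular property gives
\begin{equation}\label{kms}
h(fz_\nu)=q^{-4(\rho,\nu)}h(z_\nu f).
\end{equation}
Let $w_0$ be the longest element of $W$. On elements of charge zero, $h=\Tr(\varrho\,\pi_{w_0}(\cdot))$, where $\varrho$ is diagonal in the standard basis with strictly positive entries \cite{RY}.

\subsection{Multiplicities}\label{a:prv}
Let $\nu$ and $\nu+\mu$ be dominant. The following three numbers are equal:
\begin{itemize}
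\item the dimension of $V_\lambda(\mu,\nu)$;
\item the multiplicity of $V_\lambda$ in $V_{\nu+\mu}\otimes V_\nu^*$;
\item the number of elements $b$ of weight $\mu$ in the crystal of $V_\lambda$ with $\varepsilon_i(b)\le\nu_i$ for all $i$.
\end{itemize}
The first equality is the theorem of Parthasarathy, Ranga Rao and Varadarajan \cite{PRV}; for quantum groups see \cite[\S\S23.3, 31.2]{Lu}. The second is Kashiwara's tensor product rule \cite{Ka}.

\begin{thebibliography}{99}
\bibitem{DD} F. D'Andrea, L. D\k{a}browski, \emph{Dirac operators on quantum projective spaces}, Comm. Math. Phys. 295 (2010).
\bibitem{DFW} B. Das, U. Franz, X. Wang, \emph{Invariant Markov semigroups on quantum homogeneous spaces}, J. Noncommut. Geom. 15 (2021).
\bibitem{DG} F. D\'iaz Garc\'ia, \emph{Spectrum of the $\bar\partial$-Laplace operator on zero forms for the quantum quadric $\mathcal O_q(\mathbf Q_N)$}, arXiv:2211.15789.
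\bibitem{FKLS} U. Franz, A. Kula, J.M. Lindsay, M. Skeide, \emph{Hunt's formula for $SU_q(N)$ and $U_q(N)$}, Indiana Univ. Math. J. 72 (2023).
\bibitem{Gi} O. Giselsson, \emph{$q$-independence of the Jimbo--Drinfeld quantization}, Comm. Math. Phys. 376 (2020).
\bibitem{Hu} G.A. Hunt, \emph{Semi-groups of measures on Lie groups}, Trans. Amer. Math. Soc. 81 (1956).
\bibitem{Jo} A. Joseph, \emph{Quantum groups and their primitive ideals}, Springer, 1995.
\bibitem{Ka} M. Kashiwara, \emph{On crystal bases of the $q$-analogue of universal enveloping algebras}, Duke Math. J. 63 (1991).
\bibitem{KS} L.I. Korogodski, Y.S. Soibelman, \emph{Algebras of functions on quantum groups, Part I}, Amer. Math. Soc., 1998.
\bibitem{LRZ} G. Landi, C. Reina, A. Zampini, \emph{Gauged Laplacians on quantum Hopf bundles}, Comm. Math. Phys. 287 (2009).
\bibitem{LZ} G. Landi, A. Zampini, \emph{Calculi, Hodge operators and Laplacians on a quantum Hopf fibration}, Rev. Math. Phys. 23 (2011).
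\bibitem{Le} H. Lee, \emph{Laplacians on $q$-deformations of compact semisimple Lie groups}, arXiv:2410.00720.
\bibitem{Lu} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.
\bibitem{Ma1} M. Matassa, \emph{Quantum dimension and quantum projective spaces}, SIGMA 10 (2014).
\bibitem{Ma2} M. Matassa, \emph{The Parthasarathy formula and a spectral triple for the quantum Lagrangian Grassmannian of rank two}, arXiv:1810.06456.
\bibitem{MY} M. Matassa, R. Yuncken, \emph{Crystal limits of compact semisimple quantum groups as higher-rank graph algebras}, J. Reine Angew. Math. 802 (2023).
\bibitem{Mi} J. Mitchell, \emph{On Carnot--Carath\'eodory metrics}, J. Differential Geom. 21 (1985).
\bibitem{NT1} S. Neshveyev, L. Tuset, \emph{The Dirac operator on compact quantum groups}, J. Reine Angew. Math. 641 (2010).
\bibitem{NT2} S. Neshveyev, L. Tuset, \emph{Quantized algebras of functions on homogeneous spaces with Poisson stabilizers}, Comm. Math. Phys. 312 (2012).
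\bibitem{PRV} K.R. Parthasarathy, R. Ranga Rao, V.S. Varadarajan, \emph{Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. 85 (1967).
\bibitem{RY} N. Reshetikhin, M. Yakimov, \emph{Quantum invariant measures}, Comm. Math. Phys. 224 (2001).
\bibitem{Sc} M. Sch\"urmann, \emph{White noise on bialgebras}, Lecture Notes in Math. 1544, Springer, 1993.
\bibitem{SS} M. Sch\"urmann, M. Skeide, \emph{Infinitesimal generators on the quantum group $SU_q(2)$}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 1 (1998).
\bibitem{St} J.V. Stokman, \emph{The quantum orbit method for generalized flag manifolds}, Math. Res. Lett. 10 (2003).
\bibitem{VY} C. Voigt, R. Yuncken, \emph{Equivariant Fredholm modules for the full quantum flag manifold of $SU_q(3)$}, Doc. Math. 20 (2015).
\end{thebibliography}

\end{document}
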